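\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem*{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Mtilde}{\widetilde{\mathcal{M}}}
\newcommand{\Htilde}{\widetilde{\mathcal{H}}}
\newcommand{\Mbar}{\overline{\mathcal{M}}}
\renewcommand{\H}{\operatorname{H}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\ext}{Ext}

\begin{document}

\title[Hyperelliptic involutions and the Hodge bundle]
{Hyperelliptic involutions of $A_r$-stable curves\\ (via the Hodge bundle)}
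\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Pernice's theorem that the stack $\Htilde_g^r$ of
hyperelliptic $A_r$-stable curves is a closed substack of the stack
$\Mtilde_g^r$ of $A_r$-stable curves. We deduce both the uniqueness of the
hyperelliptic involution and its extension over a discrete valuation ring from
the fact that it acts as $-1$ on the Hodge bundle. The argument works in every
characteristic other than $2$, and it uses neither stable reduction nor the
corresponding theorem for stable curves.
\end{abstract}

\maketitle

\section*{Introduction}

Stacks of curves with singularities worse than nodes have become a useful tool
in the study of $\Mbar_g$. The stack $\Mtilde_g^r$ of $A_r$-stable curves, which
allows the singularities $y^2=x^{h+1}$ for $h\leq r$, was introduced by Pernice
in \cite{PerA} as a step towards the Chow ring of $\Mbar_3$. Its hyperelliptic
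locus is one of the strata in that computation, and it appears again in the work
of Gori, Modin and Pernice on the local geometry of $\Mtilde_g^r$ and on good
moduli spaces (\cite{GMPa}, \cite{GMPb}). The basic result on this locus is the
main theorem of \cite{PerB}. Let $\Htilde_g^r$ be the stack of $A_r$-stable
curves of genus $g$ endowed with a hyperelliptic involution.

\begin{maintheorem}
Let $g\geq 2$ and $r\geq 0$, and let the base field $\kappa$ have characteristic
different from $2$. Then the morphism
$$\eta:\Htilde_g^r\longrightarrow\Mtilde_g^r$$
which forgets the involution is a closed immersion.
\end{maintheorem}

In \cite{PerB}, where the primes smaller than $r+1$ are also assumed invertible,
the proof has three separate parts. Injectivity rests on a classification of the
involutions of $A_r$-singularities and on a case analysis of reducible curves.
Unramifiedness is a computation with deformations of the quotient map. For
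properness, a description of $\Htilde_g^r$ by covers of twisted curves reduces
the problem to generically smooth families. The canonical map and its twists are
then used to show that no component of the special fiber is contracted, and one
type of component is excluded by stable reduction and the theorem for
$\Mbar_g$. Pernice asks for a proof independent of the stable case. We know of
no other earlier proof for general $r$. For stable curves the result is
classical: see \cite[Chapter X, Section 3]{ACG} and the recent account by
Schwegele \cite{Sch}, where uniqueness is proved by induction on the number of
components or nodes.

Our proof consists of two observations, and it answers Pernice's question.
\begin{enumerate}
\item If $C$ has no separating nodes, its quotient by a hyperelliptic involution
is its canonical image. Any other curve is reduced to this case by cutting it at
the separating nodes and pinching the resulting points into cusps. This gives
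injectivity and unramifiedness together.
\item An isomorphism between the generic fibers of two families over a DVR
extends as soon as it identifies their Hodge bundles. Since $-1$ preserves every
lattice, this gives properness. The generic fiber may be singular, and we never
have to decide whether a component is contracted.
\end{enumerate}

Several ingredients are borrowed. Lemma~\ref{lem:base} is a special case of
Catanese's description of the canonical base locus \cite[Theorem D]{Cat}, which
is also used in \cite{PerB}; we include a proof. Twists of the canonical system
at separating nodes occur in Ran's sepcanonical system \cite{Ran} and in the
properness argument of \cite{PerB}. Dualizing sheaves of pinched curves are used
in \cite{Sch} to recognize the hyperelliptic pieces of a stable curve. Extending
an isomorphism by comparing graded rings is the usual proof of the uniqueness of
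canonical models, in the tradition of Matsusaka and Mumford \cite{MM}. That proof
needs a total space with mild singularities, which we do not have; the point of
(2) is that global differentials can be used at the bad points instead. No result
of \cite{PerB} is used.

\subsection*{Outline of the paper}

Section~\ref{sec:1} contains two elementary lemmas on curves. In
Section~\ref{sec:2} we express the hyperelliptic condition through the Hodge
bundle. The theorem is proved in Section~\ref{sec:3}. Section~\ref{sec:4} is a
complement, not needed for the theorem, in which we recover the result of
\cite{PerB} that $\Htilde_g^r$ is smooth and is the closure of the locus of
smooth hyperelliptic curves. The description of $\Htilde_g^r$ by cyclic covers
is neither used nor reproved.

\section{$A_r$-singularities and differentials}\label{sec:1}

In this section we collect what we need about a single curve. Throughout the
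paper, schemes are over $\kappa$, the letter $k$ denotes an algebraically closed
extension of $\kappa$, and genus means arithmetic genus.

\begin{definition}
A reduced, connected, proper curve $C$ over $k$ is \emph{$A_r$-prestable} if its
completed local ring at each closed point is isomorphic to
$k[[x,y]]/(y^2-x^{h+1})$ for some $0\leq h\leq r$. It is \emph{$A_r$-stable} if
in addition the line bundle $\omega_C$ is ample. We write \emph{$A$-prestable}
and \emph{$A$-stable} when $r$ is left unspecified.
\end{definition}

A node is \emph{separating} if normalizing it disconnects $C$. The two connected
subcurves which meet there are its \emph{sides}. We view sections of $\omega_C$
as rational differentials on the normalization, subject to Rosenlicht's residue
conditions. If $b:C'\to C$ is a partial normalization with conductor ideal
$\mathfrak c\subset\cO_C$, duality gives
$b_*\omega_{C'}=\mathfrak c\,\omega_C$.

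\begin{lemma}\label{lem:base}
Let $C$ be an $A$-prestable curve of genus $g\geq 1$.
\begin{itemize}
\item[(i)] A singular point which is not a separating node is not a base point
of $\omega_C$.
\item[(ii)] If $C$ has no separating nodes, then $\omega_C$ is globally
generated.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $p$ be such a point, with equation $y^2=x^{h+1}$, and let $C'\to C$ be
the blowup of $p$. It adjoins the element $z=y/x$, which satisfies
$z^2=x^{h-1}$. Hence $\cO_{C'}/\cO_C$ has length one and the conductor is
$\fm_p$. The curve $C'$ is connected: for $h\geq2$ there is only one point over
$p$, and for $h=1$ this is the hypothesis. Therefore $C'$ has genus $g-1$, and
$h^0(\fm_p\omega_C)=h^0(\omega_{C'})=g-1<h^0(\omega_C)$.

(ii) By (i), a base point $p$ is smooth, and Riemann--Roch gives
$h^0(\cO_C(p))=2$. A nonconstant section defines a morphism $f:C\to\PP^1$, which
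is an isomorphism on the component $\Gamma$ through $p$ and is constant on each
connected component $B$ of $\overline{C\smallsetminus\Gamma}$. The scheme
$B\cap\Gamma$ lies in a fiber of $f|_\Gamma$, so it is one reduced point, and
hence a separating node. Thus there is no such $B$, and $C\simeq\PP^1$,
contradicting $g\geq1$.
\end{proof}

\begin{lemma}\label{lem:tree}
Let $Z$ be a reduced, connected, proper curve of genus $0$ over $k$, with at
most two branches at each point. Then $Z$ is a nodal tree of projective lines,
and every ample line bundle on $Z$ is very ample.
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_c$ be the geometric genera of the components. The genus formula
reads $\sum_i g_i+\sum_z\delta_z=c-1$. Since $Z$ is connected, at least $c-1$
points lie on two components. It follows that all the $g_i$ vanish and that
there are exactly $c-1$ singular points, each lying on two components and having
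$\delta_z=1$. This is the first assertion.

For the second we use induction on $c$, the case $c=1$ being clear. Write
$Z=Z'\cup\Gamma$, where the line $\Gamma$ meets the tree $Z'$ in one node $n$.
An ample line bundle is very ample on both parts, so every section on one part
extends to $Z$. It is therefore globally generated, and it separates every
subscheme of length two contained in one part. Any other subscheme of length two
is separated by a section which is zero on $Z'$ and, on $\Gamma$, is general
among those vanishing at $n$.
\end{proof}

\section{Hyperelliptic involutions and the Hodge bundle}\label{sec:2}

In this section we recall the definition of $\Htilde_g^r$ from \cite{PerB} and
restate it in terms of differentials.

\begin{definition}
An involution $\sigma$ of an $A$-stable curve $C$ over $k$ is
\emph{hyperelliptic} if it has finitely many fixed points and $C/\sigma$ is a
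reduced, connected, nodal curve of genus $0$.
\end{definition}

\begin{lemma}\label{lem:minus}
An involution $\sigma$ of an $A$-stable curve $C$ is hyperelliptic if and only
if it has finitely many fixed points and acts as $-1$ on $\H^0(C,\omega_C)$.
\end{lemma}

\begin{proof}
The quotient $Z=C/\sigma$ is reduced and connected, with at most two branches at
each point, because the same holds for $C$. Since $2$ is invertible,
$\H^1(Z,\cO_Z)=\H^1(C,\cO_C)^\sigma$, and this space is dual to
$\H^0(C,\omega_C)^\sigma$. So $Z$ has genus $0$ exactly when $\sigma$ acts as
$-1$, and in that case $Z$ is nodal by Lemma~\ref{lem:tree}.
\end{proof}

The objects of $\Mtilde_g^r$ are the proper, flat, finitely presented morphisms
$X\to S$ whose geometric fibers are $A_r$-stable of genus $g$. An $S$-involution
of $X$ is \emph{hyperelliptic} if it is so on every geometric fiber, and
$\Htilde_g^r$ parametrizes families with such an involution. Hence
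$$H_S:=S\times_{\Mtilde_g^r}\Htilde_g^r$$
is the functor which sends $T\to S$ to the set of hyperelliptic involutions of
$X_T$.

We use the following standard facts on families. Being $A_r$-stable is an open
condition, because a deformation of $y^2=x^{h+1}$ has the form $y^2=P(x)$ with
$P$ monic of degree $h+1$ (compare \cite[Proposition 2.1]{PerA}). So every
family is, locally on the base, pulled back from a family over a noetherian
scheme. The line bundle $\omega_{X/S}$ is relatively ample. Its pushforward to
$S$, the \emph{Hodge bundle}, is locally free of rank $g$ and commutes with base
change, since the geometric fibers are reduced and connected.

\begin{lemma}\label{lem:repr}
Let $S$ be noetherian. A hyperelliptic involution of $X\to S$ acts as $-1$ on
the Hodge bundle, and $H_S$ is a separated scheme of finite type over $S$.
\end{lemma}

\begin{proof}
The idempotent $(1+\sigma^*)/2$ vanishes on every fiber of the Hodge bundle by
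Lemma~\ref{lem:minus}, so it is zero; this holds over any base. Automorphisms
preserve the polarization $\omega_{X/S}$, so $\aut_S(X)$ is a separated scheme
of finite type over $S$. The conditions $\sigma^2=\mathrm{id}$ and $\sigma^*=-1$
define a closed subscheme of it. By Lemma~\ref{lem:minus}, $H_S$ is the locus in
this subscheme over which the fixed scheme has finite fibers. This locus is open
because the fixed scheme is proper.
\end{proof}

\section{The morphism $\eta$ is a proper monomorphism}\label{sec:3}

We now prove the two observations of the introduction and deduce the theorem.

\subsection*{Injectivity and unramifiedness}

Put $\Lambda=k[\varepsilon]/(\varepsilon^2)$. Both properties are contained in
the next statement, in which $\tau$ is not assumed to reduce to $\sigma$.

\begin{proposition}\label{prop:unique}
Let $C$ be an $A$-stable curve over $k$ with a hyperelliptic involution
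$\sigma$. Then every hyperelliptic involution $\tau$ of
$C_\Lambda\to\spec\Lambda$ equals $\sigma_\Lambda$.
\end{proposition}

\begin{proof}
\emph{Step 1: curves without separating nodes.} Let $\pi:C\to Z=C/\sigma$ be the
quotient. By Lemma~\ref{lem:base}, the canonical map $\phi:C\to\PP^{g-1}$ is a
morphism. It is $\sigma$-invariant because $\sigma^*=-1$, so
$\phi=\psi\circ\pi$ for some $\psi:Z\to\PP^{g-1}$. The line bundle
$M=\psi^*\cO(1)$ is ample, since $\pi^*M\simeq\omega_C$. In
$$\H^0(\PP^{g-1},\cO(1))\longrightarrow\H^0(Z,M)\longrightarrow
\H^0(C,\omega_C)$$
the composite is bijective and the second map is injective. So $\psi$ is given
by the complete linear system of $M$, and it is a closed immersion by
Lemma~\ref{lem:tree}.

By Lemma~\ref{lem:repr} we have $\phi_\Lambda\circ\tau=\phi_\Lambda$, and
therefore $\pi_\Lambda\circ\tau=\pi_\Lambda$. Let $U\subset C$ be the complement
of the fixed points of $\sigma$. The map $U\to\pi(U)$ is an \'etale double
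cover, so on each connected component of $U_\Lambda$ the morphism $\tau$ is
either the identity or $\sigma_\Lambda$. The identity is excluded because $\tau$
has finitely many fixed points. As $U_\Lambda$ is schematically dense in
$C_\Lambda$, we get $\tau=\sigma_\Lambda$.

\smallskip
\emph{Step 2: any hyperelliptic involution $\rho$ of $C$ fixes every separating
node $n$ and preserves its sides.} A side $B$ of $n$ has positive genus, because
$2g(B)-1=\deg\omega_C|_B>0$. A nonzero section of $\omega_B$, extended by zero,
is a section $\alpha$ of $\omega_C$. Since $\rho^*\alpha=-\alpha$, the subcurves
$B$ and $\rho(B)$ have a common component. In particular $\rho$ cannot exchange
the sides of $n$. If $\rho(n)\neq n$, let $B$ be the side which does not contain
$\rho(n)$. Then $\rho(B)$ is connected, contains $\rho(n)$ and avoids $n$, so it
is disjoint from $B$, a contradiction.

\smallskip
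\emph{Step 3: cutting and pinching.} Suppose that $C$ has separating nodes. Let
$\nu:N\to C$ be the normalization at all of them, and let $D\subset N$ be their
reduced preimage. Let $C^\sharp$ be obtained from $N$ by replacing $\cO_{N,q}$
with $k+\fm_q^2$ for each $q\in D$, so that these points become ordinary cusps.
The sections of $\omega_{C^\sharp}$ are those of $\omega_N(2D)$ with zero
residue at each point of $D$. The pullback of $\omega_{C^\sharp}$ to $N$ is
$\omega_N(2D)=(\nu^*\omega_C)(D)$, which is ample. Hence the connected
components of $C^\sharp$ are $A$-stable. They have no separating nodes, since
such a node would also separate $C$.

Write $\tau=(\tau_0)_\Lambda\circ(1+\varepsilon v)$, where $\tau_0$ is a
hyperelliptic involution of $C$ and $v$ is a derivation of $\cO_C$. By Step 2,
$\sigma$ and $\tau_0$ lift to $N$ and fix $D$ pointwise. At a node $ab=0$, the
relation $v(a)b+av(b)=0$ forces $v(a)\in(a)$ and $v(b)\in(b)$, so $v$ lifts to
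$N$ and vanishes on $D$. Thus $\sigma$, $\tau_0$ and $v$ preserve
$\cO_{C^\sharp}$. It follows that $\sigma$ and $\tau$ induce involutions of $E$
and of $E_\Lambda$ respectively, for every connected component $E$ of
$C^\sharp$.

These involutions are hyperelliptic. Indeed, let $\rho$ be $\sigma$ or $\tau_0$,
and let $\alpha$ be a $\rho$-invariant section of $\omega_{C^\sharp}$. Each
$q\in D$ is an isolated fixed point of $\rho$ on $N$, so it has a local
parameter $a$ with $\rho^*a=-a$. The polar part of $\alpha$ at $q$ is a multiple
of the anti-invariant form $da/a^2$, so it vanishes. Therefore
$\alpha\in\H^0(N,\omega_N)\subset\H^0(C,\omega_C)$, where $\rho$ acts as $-1$.
So $\alpha=0$, and Lemma~\ref{lem:minus} applies.

By Step 1, $\tau=\sigma_\Lambda$ on each $E_\Lambda$. The same equality then
holds on $C_\Lambda$ away from the separating nodes, and hence everywhere.
\end{proof}

\subsection*{Properness}

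Let $R$ be a complete DVR with uniformizer $t$, fraction field $K$ and
algebraically closed residue field $k$. All differentials are relative to $R$.
For a family $X$ over $R$, we regard $\H^0(X,\omega_X^{\otimes n})$ as a lattice
in $\H^0(X_K,\omega_{X_K}^{\otimes n})$.

\begin{proposition}\label{prop:extend}
Let $X$ and $Y$ be families of $A_r$-stable curves over $R$, and let
$f:X_K\to Y_K$ be an isomorphism over $K$ such that
$$f^*\H^0(Y,\omega_Y)=\H^0(X,\omega_X).$$
Then $f$ extends to an isomorphism $X\to Y$.
\end{proposition}

\begin{proof}
Let $\xi$ be a generic point of $X_k$. Then $X$ is smooth over $R$ at $\xi$, and
$\cO_{X,\xi}$ is a DVR with uniformizer $t$. Since $Y$ is proper, $f$ extends to
a morphism $U\to Y$ on an $R$-smooth open neighborhood $U$ of $\xi$. Put
$p=f(\xi)\in Y_k$. We claim that $\omega_Y$ has a generator $\theta$ at $p$ for
which $f^*\theta\in\omega_{X,\xi}[1/t]$ is regular at $\xi$.
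\begin{itemize}
\item If $Y_k$ is smooth at $p$, then $\omega_Y=\Omega^1_{Y/R}$ near $p$, and
the pullback of a regular $1$-form is regular.

\item Suppose that $p$ is a node. The claim can be checked after replacing $Y$
with an \'etale neighborhood of $p$, and $U$ with its pullback. By the local
structure of nodal families \cite[Tag 0CBY]{Stacks}, we may then assume that $Y$
is \'etale over $\spec R[a,b]/(ab-c)$ for some $c\in R$. Take the usual
generator $\theta=da/a=-db/b$. As $f$ is \'etale on the generic fiber, $f^*a$
and $f^*b$ are not both zero in $\cO_{U,\xi}$. By symmetry we may assume that
$f^*a=t^mu$ with $u$ a unit. Then $f^*\theta=du/u$ is regular.

\item If $p$ is any other singular point, Lemma~\ref{lem:base}(i) gives a
section of $\omega_{Y_k}$ which does not vanish at $p$. Lift it to
$\theta\in\H^0(Y,\omega_Y)$. Then $f^*\theta$ is regular by hypothesis.
\end{itemize}
This proves the claim.

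Let $s\in\H^0(Y,\omega_Y^{\otimes n})$ with $n\geq0$. Near $p$ it is a multiple
of $\theta^{\otimes n}$ by a regular function, so $f^*s$ is regular at every
generic point of $X_k$. Choose the least $e\geq0$ such that $t^ef^*s$ is regular
on $X$. If $e>0$, this section vanishes at the generic points of the reduced
curve $X_k$. It then vanishes on $X_k$ and is divisible by $t$, against the
choice of $e$. So $f^*s$ is regular on $X$.

The same argument applies to $f^{-1}$. Thus $f^*$ is an isomorphism of graded
$R$-algebras
$$\bigoplus_{n\geq0}\H^0(Y,\omega_Y^{\otimes n})\;\simeq\;
\bigoplus_{n\geq0}\H^0(X,\omega_X^{\otimes n}).$$
Since $\omega_X$ and $\omega_Y$ are ample, applying $\proj$ gives the required
extension.
\end{proof}

\begin{corollary}\label{cor:extend}
Let $X$ be a family of $A_r$-stable curves over $R$. Every hyperelliptic
involution of $X_K$ extends to a hyperelliptic involution of $X$.
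\end{corollary}

\begin{proof}
The involution acts as $-1$ on $\H^0(X_K,\omega_{X_K})$, so it preserves the
lattice $\H^0(X,\omega_X)$. By Proposition~\ref{prop:extend} it extends to an
involution $\sigma$ of $X$, which acts as $-1$ on
$\H^0(X_k,\omega_{X_k})=\H^0(X,\omega_X)\otimes_Rk$.

By Lemma~\ref{lem:minus}, it remains to exclude that $\sigma$ is the identity on
a component of $X_k$. Let $\xi$ be the generic point of such a component. Then
$\sigma$ acts on $\cO_{X,\xi}$, fixing $t$ and acting trivially on the residue
field. If $t^mu$ were anti-invariant with $u$ a unit, we would have
$u\equiv-u\pmod t$, which is impossible. So $\sigma$ is the identity on
$\cO_{X,\xi}$, and hence on a component of $X_K$. This contradicts the
finiteness of the fixed locus in $X_K$.
\end{proof}

\begin{theorem}\label{theo:main}
The morphism $\eta:\Htilde_g^r\to\Mtilde_g^r$ is a closed immersion.
\end{theorem}

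\begin{proof}
It is enough to show that $H_S\to S$ is a closed immersion for every family over
a noetherian scheme $S$. This morphism is separated and of finite type by
Lemma~\ref{lem:repr}. By Proposition~\ref{prop:unique}, each nonempty geometric
fiber has exactly one $\Lambda$-point, so it is a single reduced point. Hence
$H_S\to S$ is radicial and unramified, that is, a monomorphism
\cite[IV, 17.2.6]{EGA}. It is proper by Corollary~\ref{cor:extend} and the
valuative criterion, for which complete DVRs with algebraically closed residue
field suffice \cite[II, 7.3.8 and 7.3.9]{EGA}. A proper monomorphism is a closed
immersion \cite[IV, 18.12.6]{EGA}.
\end{proof}

\section{The image of $\eta$}\label{sec:4}

In this section we identify the closed substack just obtained. The method is the
familiar local-to-global principle for equivariant deformations (see \cite{BM}
for a general version), which for a tame involution follows by averaging.

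\begin{proposition}
The stack $\Htilde_g^r$ is smooth over $\kappa$, and the open substack $\cH_g$
of smooth curves is dense in it. Consequently $\eta$ identifies $\Htilde_g^r$
with the closure of $\cH_g$ in $\Mtilde_g^r$, with its reduced structure.
\end{proposition}

\begin{proof}
Let $(C,\sigma)$ be a $k$-point. Consider a deformation of the pair over an
artinian local $k$-algebra $A$, and a small extension $A'\to A$. Since $C$ is a
reduced curve and a local complete intersection, the classes of liftings of the
curve to $A'$ form a nonempty affine space under $\ext^1(\Omega_C,\cO_C)$. This
space surjects onto the affine space of liftings of the completed local rings at
the singular points (see \cite[Section 1]{DM} and \cite[Fact 4.1]{MRV}). The
involution acts affinely on both spaces. Taking midpoints, we see that fixed
global classes exist and that every fixed local class comes from one.

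On a lifting whose class is fixed, $\sigma$ extends to an automorphism
$\sigma'$. Its square is an infinitesimal automorphism $1+v$ which commutes with
$\sigma'$, so $\sigma'\circ(1-v/2)$ is an involution. Moreover, two involutions
$\sigma'$ and $\sigma'\circ(1+w)$ of the same local lifting are conjugate under
$1+w/2$. Therefore $\Htilde_g^r$ is smooth, and every equivariant formal
deformation of the singularities is induced by one of $(C,\sigma)$.

We now smooth the singularities equivariantly. For $y^2=x^{h+1}$ we use
\begin{equation}\label{eq:smoothing}
y^2=\prod_{i=0}^{h}(x-c_it),
\end{equation}
where the $c_i\in k$ are distinct and form a set stable under $c\mapsto-c$. If
$\sigma$ exchanges two singular points, we use \eqref{eq:smoothing} at one of
them and transport it to the other.

At a fixed singular point, write the completed local ring as $k[[x,y]]/(F)$,
where $x$, $y$ and $F$ are eigenvectors of $\sigma$. Suppose that $F$ is
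anti-invariant. If both variables are anti-invariant, $F$ has odd order, whereas
its order is $2$. If only one is, that variable divides $F$ and defines a branch
of fixed points. So $F$ is invariant. After a linear change of the eigenvectors
$x,y$, its quadratic part contains $y^2$. Weierstrass preparation, completing
the square and absorbing the square root of a unit into $y$ are all compatible
with $\sigma$. They bring the equation to the form $y^2=x^{h+1}$, with
$\sigma(x,y)=(\pm x,\pm y)$ and with $h+1$ even if $x$ is anti-invariant. Then
\eqref{eq:smoothing} is equivariant.

The resulting formal deformation of $(C,\sigma)$ over $k[[t]]$ is algebraizable,
because $\omega_C$ is ample, and its generic fiber is smooth. The involution
acts as $-1$ on the Hodge bundle and has finite fixed locus, since this is true
on the special fiber. Thus $(C,\sigma)$ lies in the closure of $\cH_g$. The last
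assertion now follows from Theorem~\ref{theo:main}.
\end{proof}

\end{document}
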